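\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Jordan blocks of hydrodynamic reductions and linear degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Jordan blocks of hydrodynamic reductions of an arbitrary quasilinear system in $2+1$ dimensions, assuming neither integrability nor an $F$-manifold structure. If the reduction is faithful, a block of size $m$ can persist at a simple characteristic only when the coefficient of genuine nonlinearity vanishes there to order at least $m-1$. The bound is attained for every $m$, and faithfulness cannot be omitted. For the dKP equation we also treat non-faithful reductions: if the two operators generate a monogenic algebra, the solutions come from the classical Gibbons--Tsarev system. Finally, dKP does have faithful non-diagonalisable reductions once its one linearly degenerate characteristic is admitted, and the largest block is then of size five.
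\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Gibbons and Tsarev \cite{GT1} found that the Benney chain, and with it the dispersionless KP equation
\begin{equation}\label{dkp}
V_y=W_x,\qquad W_y=V_t-VV_x,
\end{equation}
can be reduced in infinitely many ways to a pair of diagonal systems $R^i_y=\mu^iR^i_x$, $R^i_t=((\mu^i)^2+V)R^i_x$. The functions $\mu^i(R)$ and $V(R)$ solve the compatible system
\begin{equation}\label{GT}
\pa_j\mu^i=\frac{\pa_jV}{\mu^j-\mu^i},\qquad
\pa_i\pa_jV=\frac{2\,\pa_iV\pa_jV}{(\mu^i-\mu^j)^2},\qquad i\ne j,
\end{equation}
which they later related to the Loewner equations \cite{GT2}. Ferapontov and Khusnutdinova \cite{FK} made such reductions the basis of an integrability test for quasilinear systems
\begin{equation}\label{sys}
A_0(u)u_x+A_1(u)u_y+A_2(u)u_t=0.
\end{equation}

Reductions containing Jordan blocks are less well understood. They are known for linearly degenerate equations and chains \cite{Pa,XF,ALPV}. Xue and Ferapontov \cite{XF} remarked, without proof, that they do not occur for strongly nonlinear equations such as dKP and dispersionless Toda. The Haantjes tensor of the Benney chain vanishes \cite{GT1,FMa}, which gives Riemann invariants when the speeds of a reduction are distinct, but does not in itself exclude Jordan blocks. Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPV} recently excluded them for dKP when both flows are multiplications on a regular $F$-manifold. By \cite{BKM3,AL}, a $\mathfrak{gl}$-regular $n$-component flow has this form near generic points if its Haantjes torsion vanishes, or if it has $n$ independent mutual symmetries. The proof in \cite{ALPV} is a computation in canonical coordinates and is specific to dKP.

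Here we consider any system \eqref{sys} and any pair of commuting flows
\begin{equation}\label{flows}
r_y=L(r)r_x,\qquad r_t=M(r)r_x
\end{equation}
whose solutions are sent to solutions of \eqref{sys} by a map $u(r)$. We call the reduction \emph{faithful} if $du$ kills no common eigenvector of $L$ and $M$. For diagonal reductions this is the usual requirement that $u$ depend on every Riemann invariant. The joint eigenvalues then lie on the dispersion curve of \eqref{sys}, along which Lax's coefficient of genuine nonlinearity is a function $\kappa$. Our main result, Theorem \ref{thm:main}, says that a Jordan block of size $m$ which persists on an open set, at a simple point $P$ of the curve, satisfies
\begin{equation}\label{bound}
m\le 1+\operatorname{ord}_P\kappa .
\end{equation}
Equality occurs for every $m$. The theorem also bounds from below the codimension of the set on which a larger block can appear.

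For dKP and dispersionless Toda in their usual form, $\kappa$ has no zeros, and we obtain the assertion of \cite{XF} for all faithful reductions. For a second-order quasilinear wave equation that is not linearly degenerate, the block sizes obey $\sum(m_\alpha-1)\le6$, however many components the reduction has.

For dKP we go beyond faithful reductions. Suppose only that the algebra generated by $L$ and $M$ is generated, at each point, by one element. This holds in the setting of \cite{ALPV}, and it also allows several blocks with the same eigenvalue. Then $dV$ annihilates the nilpotent part of $L$, and the solutions come from \eqref{GT} (Theorem \ref{thm:dkp}).

The form \eqref{flows} overlooks one characteristic of dKP, namely $dt$, at which $\kappa$ vanishes. If the independent variables may be changed linearly, faithful non-diagonalisable reductions of dKP do exist, and the largest block has size exactly five (Proposition \ref{prop:inf}). In the same setting we construct a non-faithful reduction in which $V$ detects a Jordan chain at a point where $\kappa\neq0$. Thus \eqref{bound} fails without faithfulness, even for dKP and even for the part of the block that is visible in the solution. One case remains open, and we state it in Section \ref{sec:concl}.

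Section \ref{sec:prel} collects the definitions. In Section \ref{sec:gt} we derive a tensorial equation of Gibbons--Tsarev type for \eqref{sys}, and in Section \ref{sec:main} we deduce \eqref{bound} by taking its traces. Section \ref{sec:dkp} treats dKP and ends with the examples.

\section{Commuting flows and hydrodynamic reductions}\label{sec:prel}
All considerations are local and all data are holomorphic; see Remark \ref{rem:smooth} for smooth data. We write $X$ for the $n$-dimensional manifold with coordinates $r$. An \emph{operator} is a $(1,1)$ tensor field on $X$, and operators act on $1$-forms from the right. An operator is \emph{$\mathfrak{gl}$-regular} if it has a cyclic vector, that is, one Jordan block for each eigenvalue.

\subsection{Commuting flows}
For commuting operators $A,B$ the expression
\[
\langle A,B\rangle(\xi,\eta)=[A\xi,B\eta]-A[\xi,B\eta]-B[A\xi,\eta]+AB[\xi,\eta]
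\]
is a tensor, and $N_L=\langle L,L\rangle$ is the Nijenhuis torsion. The flows \eqref{flows} commute if and only if $LM=ML$ and $\langle L,M\rangle(\xi,\xi)=0$ for all $\xi$ (see e.g.\ \cite{BKM2,AL}). By Cartan's formula, $-\theta(\langle L,M\rangle(\xi,\xi))$ equals
\begin{equation}\label{C}
C_\theta(\xi):=d\theta(L\xi,M\xi)+d(\theta L)(M\xi,\xi)+d(\theta M)(\xi,L\xi)
\end{equation}
for every $1$-form $\theta$. So the second condition says that $C_\theta=0$ for all $\theta$ in a coframe. If $\theta L=\mu\theta$ and $\theta M=\lambda\theta$ for some functions $\mu,\lambda$, then
\begin{equation}\label{Ceig}
C_\theta(\xi)=d\theta\bigl((L-\mu)\xi,(M-\lambda)\xi\bigr)+\theta(\xi)\bigl[d\mu((M-\lambda)\xi)-d\lambda((L-\mu)\xi)\bigr].
\end{equation}

The criterion can be restated without singling out $x$. Let $LM=ML$. The $2$-forms
\[
\Theta_\theta=\theta\wedge dx+\theta L\wedge dy+\theta M\wedge dt
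\]
on $\C^3\times X$ vanish on the \emph{integral planes} $(r_x,r_y,r_t)=(\xi,L\xi,M\xi)$, and on such a plane $d\Theta_\theta=C_\theta(\xi)\,dx\wedge dy\wedge dt$. Hence the flows commute if and only if $d\Theta$ vanishes on the integral planes for all $\Theta$ in some basis of the module $\{\Theta_\theta\}$.

We shall use the following elementary fact. Its cyclic case appears in \cite[Section 2]{AL}.

\begin{lemma}\label{lem:skew}
Let $H$ be a skew-symmetric bilinear map and $K$ an endomorphism with $H(K\xi,\eta)=H(\xi,K\eta)$ for all $\xi,\eta$; equivalently, $H(\xi,K\xi)=0$ for all $\xi$. Then $H(A\xi,B\xi)=0$ for all polynomials $A,B$ in $K$. In particular, $H=0$ if $K$ has a cyclic vector.
\end{lemma}
\begin{proof}
We have $H(A\xi,B\xi)=H(\xi,AB\xi)=H(AB\xi,\xi)=-H(\xi,AB\xi)$.
\end{proof}

\subsection{Reductions}
In \eqref{sys} let $u=(u^1,\dots,u^N)$, and let the $A_i$ have $N$ columns and at least $N$ rows.

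\begin{definition}
A \emph{reduction} of \eqref{sys} is a pair of commuting flows \eqref{flows} together with a map $u(r)$ such that
\begin{equation}\label{red}
A_0\,du+A_1\,du\,L+A_2\,du\,M=0.
\end{equation}
It is \emph{faithful at a joint eigenvalue} $P=(\mu_0,\lambda_0)$ of $(L,M)$ at $r_0$ if $du(\xi)\neq0$ for every common eigenvector $\xi$ with eigenvalue $P$. It is \emph{faithful} if this holds for all $r_0$ and $P$.
\end{definition}

The joint generalised eigenspace of $P$ extends, near $r_0$, to an invariant subbundle $E\subset TX$. It is the image of a spectral projector $\Pi$ of a generic constant combination of $L$ and $M$. The rank $m$ of $E$ is the \emph{multiplicity} of $P$. Every non-zero invariant subspace contains a common eigenvector. Therefore faithfulness at $P$ means that the forms $du^iL^aM^b$ span $E^*_{r_0}$. We call a point \emph{generic} if the multiplicities of the joint eigenvalues are constant near it. Generic points form a dense open set.

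\subsection{Simple characteristics and linear degeneracy}
Put $A(\mu,\lambda,u)=A_0+\mu A_1+\lambda A_2$. If a reduction is faithful at $P$, then \eqref{red} shows that $A$ has a kernel at $P$.

\begin{definition}
The point $P=(\mu_0,\lambda_0)$ is a \emph{simple characteristic} at $u_0$ if, after exchanging $y$ and $t$ if necessary, the following holds. There are a function $f(\mu,u)$ and a vector $g(\mu,u)\ne0$, defined near $(\mu_0,u_0)$, such that
\[
f(\mu_0,u_0)=\lambda_0,\qquad A(\mu,f(\mu,u),u)\,g(\mu,u)=0,
\]
and at $(P,u_0)$ one has $\ker A=\C g$ and $A_2g\notin\operatorname{im}A$. The \emph{nonlinearity coefficient} and the \emph{order of degeneracy} of $P$ are
\[
\kappa(\mu,u)=\sum_i g^i(\mu,u)\frac{\pa f}{\pa u^i}(\mu,u),\qquad
\nu=\operatorname{ord}_{\mu=\mu_0}\kappa(\mu,u_0)\in\{0,1,\dots,\infty\}.
\]
\end{definition}

For square systems, simplicity just means that $P$ is a smooth point of the \emph{dispersion curve} $\det A=0$. The function $\kappa$ is Lax's coefficient for the solutions $u(x+\mu y,t)$, and \eqref{sys} is \emph{linearly degenerate} at $u_0$ when $\kappa(\cdot,u_0)\equiv0$ (compare \cite{FMo}). If $D=0$ is any reduced local equation of the curve, then $\nu$ is the order of vanishing along the curve of $\sum g^i\pa D/\pa u^i$. In particular, $\nu$ is unaffected by linear changes of $x,y,t$.

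\section{Generalised Gibbons--Tsarev system for an arbitrary quasilinear system}\label{sec:gt}
Throughout this section the reduction is faithful at a joint eigenvalue $P$ at $r_0$, and $P$ is a simple characteristic at $u_0=u(r_0)$.

\begin{lemma}\label{lem:block}
Near $r_0$ there is a section $\theta$ of $E^*$, cyclic for $L$, such that on $E$
\[
M=f(L,u),\qquad du^i=\theta\,g^i(L,u).
\]
In particular $L|_E$ is a single Jordan block at $r_0$.
\end{lemma}
\begin{proof}
We may assume that $g^1=1$. Let $B$ be the matrix obtained from $A$ by replacing its first column with $A_2g$. By simplicity, $B$ has rank $N$ at $(P,u_0)$, so it has a holomorphic left inverse nearby. Since $Ag=(\lambda-f)A_2g$, every column $e$ satisfies
\[
Ae=B\,\bigl((\lambda-f)e^1,\ e^2-g^2e^1,\ \dots,\ e^N-g^Ne^1\bigr)^T .
\]
Take $e=du|_E$, and let $\mu,\lambda$ act on $E^*$ as $L,M$. This is allowed because the joint spectrum on $E$ is close to $P$. Then $Ae=0$ by \eqref{red}, so $\theta=du^1|_E$ satisfies $\theta M=\theta f(L,u)$ and $du^i=\theta g^i(L,u)$. Faithfulness now says that the forms $\theta L^a$ span $E^*$. They are all killed by $M-f(L,u)$.
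\end{proof}

Put $J=L-\mu_0$, where $\mu_0$ is a constant, and expand $f(\mu,u(r))=\sum_{j\geq0}f_j(r)(\mu-\mu_0)^j$. At $r_0$ the operator $J$ is nilpotent on $E$, so the sums below are finite.

\begin{proposition}\label{prop:gt}
At $r_0$, for all $\xi,\eta\in E$,
\begin{equation}\label{gGT}
\sum_{j\ge2}f_j\sum_{a+b+c=j-2}J^a\,\Pi N_L(J^b\xi,J^c\eta)=\sum_{j\ge0}\bigl(df_j(\xi)J^j\eta-df_j(\eta)J^j\xi\bigr).
\end{equation}
\end{proposition}
\begin{proof}
For sections $\xi,\eta$ of $E$, the value of $\Pi\langle L,M\rangle(\xi,\eta)$ at $r_0$ depends on $M$ only through the $1$-jet of $M\Pi$. For $j\geq2m$ the operator $J^j\Pi$ vanishes to second order at $r_0$. By Lemma \ref{lem:block} we may therefore replace $M$ with $\sum_{j<2m}f_jJ^j$. We may also replace $L$ with $J$. The definition of the bracket gives
\begin{align*}
\langle J,\varphi B\rangle(\xi,\eta)&=\varphi\langle J,B\rangle(\xi,\eta)+d\varphi(J\xi)B\eta-d\varphi(\xi)JB\eta,\\
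\langle J,BB'\rangle(\xi,\eta)&=\langle J,B\rangle(\xi,B'\eta)+B\langle J,B'\rangle(\xi,\eta)
\end{align*}
for a function $\varphi$ and polynomials $B,B'$ in $J$.

On bilinear maps $E\times E\to E$ at $r_0$, let $z$, $z_1$, $z_2$ denote the action of $J$ on the value, the first argument and the second argument. Write $\Phi(\xi,\eta)=\sum_jdf_j(\xi)J^j\eta$. The two rules give
\[
\Pi\langle L,M\rangle=\sum_jf_j\sum_{a+c=j-1}z^az_2^c\,\Pi N_L+(z_1-z_2)\Phi .
\]
The symmetric part of the left-hand side vanishes. Adding the transpose, denoted by $^t$, and using that $N_L$ is skew, we obtain
\[
(z_1-z_2)\Bigl(\Phi-\Phi^t-\sum_jf_j\sum_{a+b+c=j-2}z^az_1^bz_2^c\,\Pi N_L\Bigr)=0 .
\]
The expression in brackets is skew-symmetric, and $J$ has a cyclic vector in $E$. So it vanishes by Lemma \ref{lem:skew}.
\end{proof}

\begin{remark}\label{rem:dkp}
The proof uses only that $M=f(L,u)$ on $E$ and that $L|_E$ is $\mathfrak{gl}$-regular. If $f$ is a polynomial, it also works with $E=TX$. Thus, for $\mathfrak{gl}$-regular $L$, commutativity of the flows of $L$ and $L^2+V$ implies
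\begin{equation}\label{NV}
N_L(\xi,\eta)=dV(\xi)\eta-dV(\eta)\xi .
\end{equation}
For diagonal $L$ this is the first half of \eqref{GT}.
\end{remark}

\section{Non-existence of large Jordan blocks}\label{sec:main}
\subsection{The case of one eigenvalue}
Let $\Sigma$ be the set of points $r$ near $r_0$ at which $L|_{E_r}$ has only one eigenvalue. By Lemma \ref{lem:block}, these are the points at which it is still a Jordan block of size $m$.

\begin{theorem}\label{thm:main}
Let a reduction of \eqref{sys} be faithful at a joint eigenvalue $P$ of multiplicity $m$ at $r_0$. Suppose that $P$ is a simple characteristic at $u(r_0)$, with order of degeneracy $\nu$.
\begin{itemize}
\item[(i)] If $\Sigma$ is a neighbourhood of $r_0$, then $m\le\nu+1$. If in addition the joint eigenvalue is constant, then $m\le\nu$.
\item[(ii)] Suppose that $m>\nu+1$ and that $P$ is not an inflection point of the dispersion curve. Then $\Sigma$ is contained in a submanifold of codimension $m-1-\nu$. If $\nu=0$, then $\Sigma$ is itself a submanifold of codimension $m-1$.
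\end{itemize}
\end{theorem}

\begin{proof}
\textsc{Step 1: traces of the torsion.} Define
\[
S_k=\tfrac1k\tr(\Pi J^k)\quad(k\ge1),\qquad
\tau_k(\xi)=\tr\bigl(\eta\mapsto\Pi J^kN_L(\xi,\eta)\bigr)\quad(k\ge0).
\]
The operator $\mathcal L_\xi\Pi$ exchanges $E$ and $\ker\Pi$, so $dS_{k+1}(\xi)=\tr(\Pi J^k\mathcal L_\xi J)$. As in \cite{BKM1}, the formula $N_L(\xi,\cdot)=\mathcal L_{J\xi}J-J\mathcal L_\xi J$ then gives
\begin{equation}\label{tau}
\tau_k=dS_{k+1}J-dS_{k+2}.
\end{equation}
At $r_0$ we have $dS_k=0$ for $k>m$, and hence $\tau_k=0$ for $k\ge m$.

\textsc{Step 2: traces of \eqref{gGT}.} From now on all covectors are taken at $r_0$ and restricted to $E$. Apply $J^k$ to \eqref{gGT} and take the trace in $\eta$. Since $\tr(\Pi J^i)=0$ for $i>0$, we get
\begin{equation}\label{Tk}
\sum_{j\ge2}f_j\sum_{i+b=j-2}(i+1)\,\tau_{k+i}J^b=m\,\delta_{k0}\,df_0-\varkappa J^k,
\qquad\text{where }\varkappa=\sum_jdf_jJ^j .
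\end{equation}
By Lemma \ref{lem:block},
\[
\varkappa=\sum_i du^i\,\frac{\pa f}{\pa u^i}(L,u_0)=\theta\,\kappa(L,u_0).
\]
Call the least $h\ge 0$ with $\alpha J^h=0$ the \emph{height} of a covector $\alpha$. As $\theta$ is cyclic, $\varkappa$ has height $h=\max(m-\nu,0)$.

\textsc{Step 3: proof of (i).} If $L|_E$ has a single eigenvalue $\mu(r)$, then $S_k=\frac mk(\mu-\mu_0)^k$, so $dS_k=0$ at $r_0$ for $k\geq2$. Therefore $\tau_k=0$ for $k\ge1$. Equation \eqref{Tk} with $k=1$ gives $\varkappa J=0$, that is, $m-\nu\le1$. If the joint eigenvalue is constant, then $S_1=0$ and $f_0=\lambda_0$ identically. Equation \eqref{Tk} with $k=0$ then gives $\varkappa=0$.

\textsc{Step 4: proof of (ii).} Now $f_2\neq0$ and $h=m-\nu\geq2$. Let $\mathcal F_i$ be the space of covectors of height at most $i$, with $\mathcal F_i=0$ for $i\le0$. Descending induction on $k$ in \eqref{Tk} shows that
\[
\tau_k\equiv-f_2^{-1}\varkappa J^k \pmod{\mathcal F_{h-k-1}},\qquad k\ge1.
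\]
Ascending induction in \eqref{tau} then gives
\[
dS_{k+2}\equiv\bigl(dS_2+kf_2^{-1}\varkappa\bigr)J^k \pmod{\mathcal F_{h-k-1}},\qquad k\ge0.
\]
Let $h'$ be the larger of $h$ and the height of $dS_2$. The covector $dS_2+kf_2^{-1}\varkappa$ has height $h'$ for all $k$ with at most one exception. For each non-exceptional $k\in\{0,\dots,h-1\}$, the covector $dS_{k+2}$ therefore has height $h'-k>0$. Covectors of distinct positive heights are independent. Hence $dS_2,\dots,dS_m$ have rank at least $h-1=m-1-\nu$.

Finally, $\Sigma$ is the common zero set of the functions $\frac1k\tr\bigl(\Pi(J-S_1/m)^k\bigr)$, $k=2,\dots,m$. Their differentials at $r_0$ are $dS_2,\dots,dS_m$. Both assertions follow.
\end{proof}

\begin{proposition}
The bound $m\le\nu+1$ is attained for every $m\geq1$.
\end{proposition}
\begin{proof}
Consider the system
\[
u^j_y=u^1u^j_x+u^{j+1}_x\quad(1\le j<m),\qquad u^m_y=u^1u^m_x+u^1_t .
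\]
Its dispersion curve is $\lambda=(\mu-u^1)^m$, and $g^j=(\mu-u^1)^{j-1}$. Thus $\kappa=-m(\mu-u^1)^{m-1}$, and $\nu=m-1$ at $P=(u^1,0)$. Take $r=u$ and $M=0$, and let $L$ be the upper triangular Jordan block of size $m$ with eigenvalue $u^1$. This is a faithful reduction with joint eigenvalue $P$.
\end{proof}

\subsection{The whole spectrum}
\begin{corollary}
Let $m_1,\dots,m_\ell$ be the multiplicities of the joint eigenvalues of a faithful reduction at a generic point $r_0$. Suppose that the equation is not linearly degenerate at $u(r_0)$.
\begin{itemize}
\item[(i)] For an $N\times N$ system \eqref{sys} whose projective dispersion curve at $u(r_0)$ is smooth,
\[
\sum_\alpha(m_\alpha-1)\le N(3N-1)/2.
\]
\item[(ii)] For an equation $\sum a^{ij}(\nabla w)w_{ij}=0$ in three variables with $\det(a^{ij})\neq0$, written as a first-order system for $u=\nabla w$,
\[
\sum_\alpha(m_\alpha-1)\le6 .
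\]
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to count the zeros of $\sum g^i\pa D/\pa u^i$ on the projective curve.

In case (i) this expression is a non-zero section of $\mathcal O(N)\otimes\mathcal G$, where $\mathcal G$ is the dual of the line bundle $\ker A$. On $\mathbb P^2$ the transposed symbol gives an exact sequence $0\to\mathcal O(-1)^N\to\mathcal O^N\to\mathcal G\to0$, so $\chi(\mathcal G)=N$. By Riemann--Roch, $\deg\mathcal G=N(N-1)/2$. The number of zeros is therefore $N^2+N(N-1)/2$.

In case (ii) the curve is the conic $\sum a^{ij}\zeta_i\zeta_j=0$. All its points are simple, with $g=\zeta$. The expression is the cubic $\sum(\pa a^{ij}/\pa u^k)\zeta_i\zeta_j\zeta_k$, which has six zeros on the conic.
\end{proof}

\begin{corollary}
Near a generic point, every faithful reduction \eqref{flows} of the dKP equation \eqref{dkp}, or of the dispersionless Toda equation $V_y=W_x$, $W_t=e^VV_x$, has distinct joint eigenvalues and admits Riemann invariants.
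\end{corollary}
\begin{proof}
In both cases $g=(1,\mu)$. For dKP we have $f=\mu^2+V$ and $\kappa=1$. For Toda we have $f=\kappa=e^V/\mu$. So $\nu=0$ everywhere and all multiplicities equal one.

Let $\xi_i$ be an eigenframe with joint eigenvalues $P_i$, and let $\theta^i$ be the dual coframe. For distinct $i,j,k$, formula \eqref{Ceig} with $\theta=\theta^k$ and $\xi=\xi_i+\xi_j$ reads
\[
\det(P_i-P_k,P_j-P_k)\,d\theta^k(\xi_i,\xi_j)=0.
\]
No three points of a smooth conic are collinear, so $\theta^k\wedge d\theta^k=0$.
\end{proof}

\section{Reductions of the dKP equation}\label{sec:dkp}
\subsection{The Loewner connection}
For dKP, condition \eqref{red} becomes
\begin{equation}\label{reddkp}
dW=dV\,L,\qquad dV\,M=dV(L^2+V).
\end{equation}
In this subsection the reduction need not be faithful. Let $p$ be a parameter, on which $d$ does not act, and let a prime denote $\pa_p$. Put
\[
q=p^2+V,\qquad \omega=dV\,(p-L)^{-1},\qquad F=d\omega-\omega\wedge\omega'.
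\]
For diagonal reductions, $\omega=\sum\pa_iV\,dR^i/(p-\mu^i)$ is the form that appears in the Loewner equations of \cite{GT2}, and $F=0$ is their compatibility condition.

\begin{lemma}\label{lem:F}
Every reduction of dKP satisfies $F\bigl((L-p)\xi,(M-q)\xi\bigr)=0$ for all $\xi$.
\end{lemma}
\begin{proof}
By \eqref{reddkp},
\[
\omega L=p\,\omega-dV,\qquad \omega M=q\,\omega-p\,dV-dW .
\]
It follows that
\[
d(\omega L)=p\,d\omega,\quad d(\omega M)=q\,d\omega+dV\wedge\omega,\quad
\omega'L=p\,\omega'+\omega,\quad \omega'M=q\,\omega'+2p\,\omega-dV.
\]
Write $\xi_1=(L-p)\xi$, $\xi_2=(M-q)\xi$, $w=\omega(\xi)$, $v=dV(\xi)$ and $v_1=dW(\xi)$. Then
\begin{align*}
C_\omega(\xi)&=d\omega(\xi_1,\xi_2)+v(pw-v)-v_1w,\\
(\omega\wedge\omega')(\xi_1,\xi_2)&=-v(2pw-v)+(pv+v_1)w=-v(pw-v)+v_1w.
\end{align*}
Hence $F(\xi_1,\xi_2)=C_\omega(\xi)=0$.
\end{proof}

We call a reduction \emph{monogenic} if, at each point, the unital algebra $\mathcal A$ generated by $L$ and $M$ is generated by one element. This is the case if $M$ is a polynomial in $L$, for instance if $L$ is $\mathfrak{gl}$-regular or the reduction is faithful. It is also the case if $L$ and $M$ are pointwise diagonalisable, with any multiplicities.

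\begin{theorem}\label{thm:dkp}
For a monogenic reduction \eqref{flows} of dKP, the following hold locally on a dense open subset of $X$.
\begin{itemize}
\item[(i)] There are distinct functions $\mu^1,\dots,\mu^s$ and independent $1$-forms $\omega_1,\dots,\omega_s$ such that
\[
dV=\sum\omega_i,\qquad \omega_iL=\mu^i\omega_i,\qquad \omega_iM=\bigl((\mu^i)^2+V\bigr)\omega_i .
\]
In particular, $dV$ and $dW$ annihilate the images of the nilpotent parts of $L$ and $M$.
\item[(ii)] If $L$ is $\mathfrak{gl}$-regular, there are independent functions $R^1,\dots,R^s$ such that $V$, $W$ and the $\mu^i$ depend only on $R$, $\omega_i=\pa_iV\,dR^i$, and \eqref{GT} holds. Thus the reduction projects onto a classical diagonal one.
\item[(iii)] In general, let $r(x,y,t)$ be a solution of \eqref{flows} with values in this open subset. Near each point of a dense open subset of its domain, $(V,W)$ is a solution produced by a classical diagonal reduction with at most $s$ components.
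\end{itemize}
\end{theorem}

\begin{proof}
\textsc{Step 1: $F$ vanishes on integral planes.} Fix a point of $X$. The algebra $\mathcal A$ is a direct sum of algebras $\C[\epsilon]/(\epsilon^{d_\alpha})$. In the $\alpha$-th summand write $(L,M)=P_\alpha+\epsilon Q_\alpha+\cdots$ with $P_\alpha,Q_\alpha\in\C^2$. Since $L$ and $M$ generate $\mathcal A$, the $P_\alpha$ are distinct, and $Q_\alpha\neq0$ when $d_\alpha>1$.

An element generates $\mathcal A$ if its constant terms in the summands are distinct and its linear terms are non-zero when $d_\alpha>1$. The element $K_p=(M-q)(L-p)^{-1}$ has these properties provided $(p,q)$ lies on none of the lines $P_\alpha P_\beta$ and on none of the lines $P_\alpha+\C Q_\alpha$. As $(p,q)$ runs along a parabola, $K_p$ generates $\mathcal A$ for all but finitely many $p$.

Lemma \ref{lem:F} says that $F(\eta,K_p\eta)=0$ for all $\eta$. By Lemma \ref{lem:skew}, and since $F$ is rational in $p$,
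\begin{equation}\label{FAB}
F(A\xi,B\xi)=0\qquad\text{for all }A,B\in\mathcal A\text{ and all }\xi .
\end{equation}
So $F$ pulls back to zero on every solution of \eqref{flows}. If $L$ is $\mathfrak{gl}$-regular, then $F=0$ on $X$.

\textsc{Step 2: the poles of $\omega$ are simple.} We work on the dense open set where the eigenvalues of $L$ have locally constant multiplicities and the poles of $\omega$ have locally constant orders. Suppose that $\omega$ has a pole of order $m\geq2$ at $p=\mu$, with polar part $\sum_{k=1}^m\gamma_k(p-\mu)^{-k}$. Then
\[
\gamma_{m-1}L=\mu\gamma_{m-1}+\gamma_m,\qquad \gamma_mL=\mu\gamma_m,\qquad\gamma_m\neq0 .
\]
The pole of $d\omega$ has order at most $m+1<2m$. Therefore
\[
F=\frac{\gamma_{m-1}\wedge\gamma_m}{(p-\mu)^{2m}}+O\bigl((p-\mu)^{1-2m}\bigr).
\]
Since $(\gamma_{m-1}\wedge\gamma_m)(\xi,L\xi)=-\gamma_m(\xi)^2$, this contradicts \eqref{FAB}.

Hence $\omega=\sum\omega_i/(p-\mu^i)$ with $\omega_i\neq0$, $\omega_iL=\mu^i\omega_i$ and $\sum\omega_i=dV$. Each $\omega_i$ is a combination of the forms $dV\,L^j$, on which $M$ acts as $L^2+V$. This proves (i).

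\textsc{Step 3: proof of (ii).} The polar part of $F$ at $p=\mu^i$ vanishes if and only if
\begin{equation}\label{GTforms}
\Bigl(d\mu^i-\sum_{j\ne i}\frac{\omega_j}{\mu^j-\mu^i}\Bigr)\wedge\omega_i=0,\qquad
d\omega_i=2\sum_{j\ne i}\frac{\omega_j\wedge\omega_i}{(\mu^i-\mu^j)^2}.
\end{equation}
If $F=0$, the second equation gives $\omega_i=h_i\,dR^i$. Then $dV=\sum h_i\,dR^i$ and $dW=\sum\mu^ih_i\,dR^i$, so $V$ and $W$ depend only on $R$, and $h_i=\pa_iV$. By the first equation the $\mu^i$ also depend only on $R$, and \eqref{GTforms} becomes \eqref{GT}.

\textsc{Step 4: proof of (iii).} By Step 1, equations \eqref{GTforms} hold after pulling back to the solution. The pull-back of $\omega_i$ is a multiple of
\[
\vartheta_i=dx+\mu^idy+\bigl((\mu^i)^2+V\bigr)dt.
\]
Discard the indices for which it vanishes identically, and take as origin a point at which the other pull-backs are non-zero. As before $\omega_i=h_i\,dR^i$, where now $R^i$ is a function of $x,y,t$. We normalise it by $R^i(x,0,0)=x$. Then $dV=\sum h_i\,dR^i$, $dW=\sum\mu^ih_i\,dR^i$ and, modulo $\vartheta_i$,
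\begin{equation}\label{closed}
dR^i\equiv0,\qquad d\mu^i\equiv\sum_{j\ne i}\frac{h_j\,dR^j}{\mu^j-\mu^i},\qquad
dh_i\equiv\sum_{j\neq i}\frac{2h_ih_j\,dR^j}{(\mu^i-\mu^j)^2}.
\end{equation}
These relations express the $y$- and $t$-derivatives of $R^i,\mu^i,h_i,V,W$ through the same functions and their $x$-derivatives. So these functions are determined by their values on the line $y=t=0$.

Now regard \eqref{GT} as a first-order system for $\mu^i$ and $h_i=\pa_iV$, and prescribe these values on the diagonal $R^1=R^2=\dots=x$. The system gives $\pa_j\mu^i$ and $\pa_jh_i$ for $j\neq i$. The remaining derivatives are obtained from the derivative $\sum_j\pa_j$ along the diagonal. The compatibility of \eqref{GT} says that the resulting evolution equations commute, so a solution exists by the Cauchy--Kovalevskaya theorem. Choose the additive constants in $V$ and $W$ to match at the origin, and solve the corresponding diagonal flows with $R^i(x,0,0)=x$. The functions obtained satisfy the same relations as the given ones and have the same initial values. Hence they coincide with them.
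\end{proof}

\begin{remark}
In \cite{ALPV}, $L$ is $\mathfrak{gl}$-regular and $M=L^2+V$ on the whole of $TX$. By Remark \ref{rem:dkp}, equation \eqref{Tk} with $k=0$ then reads $m\,d\mu\,J=(m-1)\,dV$ on a persistent block of size $m$ with eigenvalue $\mu$. If $dV$ is non-zero on the block, then $\mu$ is one of the $\mu^i$, and $d\mu\,J=0$ on the block by (ii). Thus $dV$ vanishes on every block of size $m\ge2$. This recovers the non-existence theorem of \cite{ALPV}.
\end{remark}

\begin{remark}\label{rem:smooth}
The proofs of Theorems \ref{thm:main}(i) and \ref{thm:dkp}(i) involve only first derivatives along $X$. They apply to smooth real data after complexifying $TX$.
\end{remark}

\subsection{Singular points and the characteristic at infinity}
Jordan blocks do occur on thin subsets, for instance on the caustic of a Gelfand--Dickey reduction. The next result gives their exact codimension.

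\begin{proposition}
Suppose that a faithful $n$-component reduction \eqref{flows} of dKP has $\ell$ Jordan blocks at $r_0$. Then the points near $r_0$ with the same Jordan type form a submanifold of codimension $n-\ell$.
\end{proposition}
\begin{proof}
For a block $E$ of size $m$, Step 4 of the proof of Theorem \ref{thm:main} shows that $dS_2,\dots,dS_m$ are independent on $E$. It remains to see that they vanish on any other block $E'$. By \eqref{NV}, for $\xi\in E'$ and $k\geq1$,
\[
\tau_k(\xi)=dV(\xi)\tr(\Pi J^k)-dV(\Pi J^k\xi)=0 .
\]
So $dS_{k+1}J=dS_{k+2}$ on $E'$ by \eqref{tau}. As $J$ is invertible on $E'$ and $dS_{m+1}=0$, the claim follows.
\end{proof}

The dispersion curve of dKP is the conic $\zeta_x\zeta_t=\zeta_y^2+V\zeta_x^2$. The form \eqref{flows} sees only the points with $\zeta_x\neq0$, and misses the covector $dt$. To include it, we allow \eqref{flows} to be written in any linear coordinates on the space of $(x,y,t)$.

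\begin{proposition}\label{prop:inf}
In any linear coordinates, a faithful reduction of dKP has at a generic point at most one joint eigenvalue of multiplicity $m>1$. This eigenvalue is the characteristic $dt$, and $m\le5$. Each of the values $m=2,3,4,5$ occurs.
\end{proposition}
\begin{proof}
Away from $dt$ we have $\nu=0$. In the chart $(\zeta_x,\zeta_y,\zeta_t)=(\lambda,\mu,1)$ we have
\[
f=\mu^2+V\mu^4+\cdots,\qquad g=(f/\mu,1),\qquad\kappa=\mu^5+\cdots,
\]
so $\nu=5$ at $dt$. By Theorem \ref{thm:main}(i), a multiple eigenvalue equals $dt$ at all nearby points. It is therefore constant, and the second part of that statement gives $m\le5$.

For existence, let $X=SL_2\times\C^2$, with coordinates $V,W$ on the second factor. Take Maurer--Cartan forms on the first factor satisfying
\[
d\sigma_0=\sigma_0\wedge\sigma_1,\qquad d\sigma_1=2\sigma_0\wedge\sigma_2,\qquad d\sigma_2=\sigma_1\wedge\sigma_2 .
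\]
Consider the flows $r_y=Lr_t$, $r_x=Mr_t$ defined by
\[
\begin{array}{c|ccccc}
\theta&dW&dV&\sigma_0&\sigma_1&\sigma_2\\ \hline
\theta L&dV+V\sigma_1&V\sigma_2-\sigma_0&\sigma_1&\sigma_2&0\\
\theta M&V\sigma_2-\sigma_0&-\sigma_1&\sigma_2&0&0
\end{array}
\]
Here $L$ is a nilpotent Jordan block of size five with cyclic covector $dW$, and $M=L^2+VL^4$. The relations $dV\,L=dW\,M$ and $dW\,L=dV-V\,dV\,M$ are the dKP equations.

Put $a_j=\sigma_j(\xi)$. All terms of $C_{\sigma_2}$ and $C_{\sigma_1}$ in \eqref{C} vanish, and
\begin{align*}
C_{\sigma_0}&=-a_2^2+2a_2^2-a_2^2=0,\\
C_{dV}&=-2a_1a_2+2a_1a_2=0,\\
C_{dW}&=(2Va_2^2-a_1^2)+(a_1^2-2Va_2^2)=0 .
\end{align*}
So the flows commute. The distributions $\{\sigma_2=0\}$, $\{\sigma_2=\sigma_1=0\}$ and $\{\sigma_2=\sigma_1=\sigma_0=0\}$ are integrable and invariant under $L$ and $M$. Restriction to their leaves gives $m=4,3,2$.
\end{proof}

\subsection{Some examples}
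The two examples below mark the limits of the preceding theorems.

\subsubsection{A monogenic reduction that does not project onto a classical one}
Take coordinates $V,W,\mu^1,\mu^2$ with $\mu^1\neq\mu^2$. For $\{i,j\}=\{1,2\}$ put
\[
\omega_i=\frac{dW-\mu^jdV}{\mu^i-\mu^j},\qquad \pi_i=d\mu^i-\frac{\omega_j}{\mu^j-\mu^i}.
\]
Let $L$ act on $\omega_i$ and $\pi_i$ as multiplication by $\mu^i$, and let $M=L^2+V$. Then \eqref{reddkp} holds.

Let $\theta\in\{\omega_i,\pi_i\}$, and let $\xi_j$ be the component of $\xi$ with eigenvalue $\mu^j$. The first term of \eqref{Ceig} vanishes because both arguments are multiples of $\xi_j$. The second equals $(\mu^j-\mu^i)^2\theta(\xi)\pi_i(\xi_j)=0$. So this is a reduction. The $\mu^i$ are not functions of $V$ and $W$, and thus Theorem \ref{thm:dkp}(ii) fails without $\mathfrak{gl}$-regularity.

\subsubsection{A Jordan chain visible at a genuinely nonlinear characteristic}\label{ex:seven}
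Take coordinates $V,W,U,\mu,\rho,\phi,\psi$ with $\rho\ne0$ and $\mu^2+V\neq0$. Put
\[
\beta=d\phi/\rho,\qquad \eta_1=dU+2\psi\,d\phi,\qquad \alpha=dV-\eta_1,\qquad \eta_0=dW-\mu\,dV-\beta .
\]
The forms $\beta,d\mu,\alpha,d\rho,d\psi,\eta_1,\eta_0$ make up a coframe. On the span of the first five, define commuting nilpotent operators $J$ and $T$ by
\[
\begin{array}{c|ccccc}
\theta&\beta&d\mu&\alpha&d\rho&d\psi\\ \hline
\theta J&0&0&\beta&\rho\,d\mu&0\\
\theta T&0&\beta&0&\rho\,\alpha&d\mu/\rho
\end{array}
\]
With $\vartheta=dx+\mu\,dy+(\mu^2+V)dt$ and $\vartheta'=dy+2\mu\,dt$, set
\[
\Theta_\theta=\theta\wedge\vartheta+\theta J\wedge\vartheta'+\theta T\wedge dt
\]
for these five forms, and
\[
\Theta_{\eta_1}=\eta_1\wedge dt,\qquad \Theta_{\eta_0}=\eta_0\wedge dt+\eta_1\wedge\vartheta'.
\]
All seven have the shape $\theta K_x\wedge dx+\theta K_y\wedge dy+\theta K_t\wedge dt$, where $K_x,K_y,K_t$ commute and $K_t$ is invertible. They therefore define flows $r_y=K_yK_t^{-1}r_t$ and $r_x=K_xK_t^{-1}r_t$.

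The integral planes are parametrised by seven numbers $a,b,c,c',e,e',v$:
\begin{gather*}
\beta=b\vartheta,\qquad d\mu=a\vartheta+b\,dt,\qquad \alpha=v\vartheta+b\vartheta',\qquad d\rho=e\vartheta+\rho\gamma,\\
d\psi=e'\vartheta+(a/\rho)dt,\qquad \eta_1=c\,dt,\qquad \eta_0=c\vartheta'+c'dt,
\end{gather*}
where $\gamma=a\vartheta'+v\,dt$. On such a plane
\[
V_x=v,\qquad V_y=W_x=\mu v+b,\qquad W_y=V_t-VV_x=\mu^2v+2\mu b+c,
\]
so dKP holds. On the same plane,
\[
d\vartheta=\vartheta\wedge\gamma,\quad d\vartheta'=2a\,\vartheta\wedge dt,\quad d\beta=b\,\vartheta\wedge\gamma,\quad d\alpha=-d\eta_1=2ab\,\vartheta\wedge dt,
\]
and $d\eta_0=-d\mu\wedge dV-d\beta$. All terms of $d\Theta_\beta$ and $d\Theta_{\eta_1}$ vanish. Since $\Theta_{d\rho}=d(\rho\vartheta)-\rho\Theta_{\eta_1}$, the form $d\Theta_{d\rho}$ vanishes too. The coefficients of $\vartheta\wedge\vartheta'\wedge dt$ in the remaining four are
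\[
d\Theta_{d\mu}:\ -ab+ab,\qquad d\Theta_\alpha:\ bv-bv,\qquad d\Theta_{d\psi}:\ -\frac{a^2}\rho+\frac{a^2}\rho,\qquad d\Theta_{\eta_0}:\ -2ab+2ab .
\]
Hence the flows commute, and we have a seven-component reduction of dKP.

The subbundle $E=\{\eta_0=\eta_1=0\}$ is, at every point, the joint generalised eigenspace of the characteristic $\vartheta$, for which $\nu=0$. Nevertheless $dV|_E=\alpha$ and $\alpha J=\beta\neq0$. So $V$ detects a persistent Jordan chain of length two. Faithfulness therefore cannot be removed from Theorem \ref{thm:main}, even if $m$ is replaced by the dimension of the span of the forms $du^iL^aM^b$ in $E^*$.

\section{Conclusions}\label{sec:concl}
For faithful reductions of a quasilinear system in $2+1$ dimensions, persistent Jordan blocks at simple characteristics are controlled by the zeros of the nonlinearity coefficient, through the sharp inequality $m\le\nu+1$. The absence of such blocks for dKP and dispersionless Toda is the case $\nu=0$. The non-diagonalisable reductions of linearly degenerate equations correspond to $\nu=\infty$. For dKP the only exception is the characteristic $dt$, where the largest block has size five.

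We have not decided whether parts (i) and (iii) of Theorem \ref{thm:dkp} remain true for reductions that are not monogenic and are written in the form \eqref{flows} in the original variables. The reduction of Section \ref{ex:seven} is not monogenic and violates the analogue of (i), but it contains the characteristic $dt$ and so cannot be written in that form.

\end{document}
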